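# Topological 4–manifolds as covers of the 4–sphere branched over locally flat surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iori and Piergallini represented every closed orientable PL 4–manifold as a simple 5–fold covering of $S^4$ with a locally flat embedded branching surface. We determine exactly how far the PL hypothesis can be dropped: a closed orientable topological 4–manifold has such a representation if and only if its Kirby–Siebenmann invariant vanishes. More generally, let $f\colon M\to N$ be an orientation-true map of closed topological 4–manifolds whose degree $d$ is at least five times the index of $f_*\pi_1(M)$. Then $f$ is homotopic to a simple covering branched over a locally flat surface if and only if $\mathrm{ks}(M)=d\,\mathrm{ks}(N)$. The fundamental groups are arbitrary.

**AMS Classification:** 57M12; 57K40

**Keywords:** topological 4–manifolds, branched coverings, Kirby–Siebenmann invariant, Casson handles

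## 1 Introduction

A branched covering describes a manifold by a codimension two subset of a sphere and some permutations. Alexander [1] showed that every closed orientable PL manifold has such a description. Later work has aimed at using few sheets and a branching set without singularities. In dimension three, three sheets and a knot suffice, by Hilden [16], Hirsch [17] and Montesinos [19]. In dimension four, the torus $T^4$ needs at least four sheets [2].

In this paper manifolds are topological unless stated otherwise. A map $p\colon M\to N$ of 4–manifolds is a *simple $d$–fold covering* with *branching set* $F$ if it is an ordinary $d$–fold covering over $N-F$, and over a neighborhood of each point of $F$ it is equivalent to the disjoint union of some identity maps of $\mathbb C^2$ with one of the models
$$(z,w^2),\qquad (z^2,w)\sqcup(z,w^2),\qquad (z,w^3-zw).$$
The origin is called a *node* in the second model and a *cusp* in the third. There $F$ is the cone on a Hopf link and on a trefoil, respectively. If neither occurs, we say that $p$ is *branched over a locally flat surface*. This surface is embedded, but it may be disconnected or non-orientable. The covering is determined by its monodromy $\pi_1(N-F)\to\Sigma_d$, which sends meridians to transpositions [12]. We use the analogous terminology in lower dimensions and for manifolds with boundary.

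Piergallini [20] proved that every closed connected orientable PL 4–manifold is a simple 4–fold covering of $S^4$ with only nodes as singularities. Iori and Piergallini [18] removed the nodes by means of a fifth sheet. Piergallini and Zuddas extended these results to manifolds with boundary and to open manifolds [21], and to some other targets, such as $\mathbb{CP}^2$ [22].

For closed topological 4–manifolds, a weaker representation is obtained in [21] by smoothing the complement of a point and compactifying a covering of it. The resulting branching set may be wild at one point, and need not be a surface there. Bian and Zheng [4] carried that result to higher dimensions.

We show that the only obstruction to having a locally flat branching surface is the Kirby–Siebenmann invariant $\mathrm{ks}\in\mathbb Z/2$, and that five sheets still suffice. The idea is to reproduce the non-smoothable part of the manifold in the base and in all the other sheets, so that the covering can be trivial over it (Section 4). What remains is a relative PL problem with a target over which we have little control. We solve that problem for all targets (Sections 2 and 3), and so obtain a more general statement as well.

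To formulate it, call a map $f\colon M\to N$ of closed connected manifolds *orientation-true* if $f^*w_1(N)=w_1(M)$. Branched coverings have this property. Such a map has a degree $d\ge 0$, defined by the twisted fundamental classes. Its *index* is $m=[\pi_1(N):f_*\pi_1(M)]$. If $d>0$, then $m$ is finite and divides $d$.

**Theorem A.** *A closed connected orientable topological 4–manifold $M$ is a simple 5–fold covering of $S^4$ branched over a locally flat surface if and only if $\mathrm{ks}(M)=0$.*

**Theorem B.** *Let $f\colon M\to N$ be an orientation-true map of closed connected topological 4–manifolds, of index $m$ and degree $d\ge5m$. Then $f$ is homotopic to a simple covering branched over a locally flat surface if and only if*
$$\mathrm{ks}(M)=d\,\mathrm{ks}(N).$$
*The same holds for $d=4m$ if nodes are allowed.*

Theorem A is the case of a map $M\to S^4$ of degree 5.

## 2 Construction of PL coverings

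In this section and the next we work in the PL category, using compatible smoothings for transversality. Let $X$ and $Y$ be compact connected 4–manifolds with $\partial Y\neq\emptyset$. A map $f\colon(X,\partial X)\to(Y,\partial Y)$ is *oriented* if the orientation system of $X$ is identified with the pullback of that of $Y$. Its degree is the signed number of preimages in $\partial X$ of any generic point of $\partial Y$. We call $f|_{\partial X}$ *positive* if all these signs are $+1$.

**Proposition 2.1.** *Let $f\colon(X,\partial X)\to(Y,\partial Y)$ be an oriented map of index $m$ which restricts to a positive trivial $d$–fold covering $\partial X\to\partial Y$. If $d\ge 4m$, then $f$ is homotopic rel $\partial X$ to a simple covering without cusps. If $d\ge5m$, nodes can be avoided too.*

In this section we assume $m=1$ and $d\geq 4$, and deform $f$ into a simple covering with nodes and cusps. The proof is completed in Section 3. We proceed over one handle of $Y$ at a time, in the spirit of Edmonds' theorem for 3–manifolds [10].

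### Extension over a ball

Let $P$ be a compact connected oriented $k$–manifold, and let $q\colon\partial P\to S^{k-1}$ be an orientation preserving simple covering of degree $d\ge4$ (unbranched if $k=2$). If $k=4$, assume that $\partial P$ is connected. We need the following consequence of known results.

$(*)$ *For $k=2,3,4$, the map $q$ extends to a simple covering $P\to B^k$, with nodes and cusps allowed when $k=4$.*

For $k=2$, suppose the monodromy of $q$ has $b$ cycles. Factor it into $d-b$ transpositions. Add $b-1$ pairs of equal transpositions to make the covering connected, and one further pair for each handle of $P$. The classification of surfaces identifies the result with $P$ rel boundary.

For $k=3$ and $\partial P$ connected, $(*)$ is the extension theorem of Berstein and Edmonds [3, Section 6]. If $\partial P$ is disconnected, join its components by arcs in $P$. A regular neighborhood of $\partial P$ and these arcs covers a collar of $S^2$, with one new trivial branching arc for each joining arc. This reduces the problem to the connected case.

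For $k=4$ we use three results. A covering of $S^3$ is *ribbon fillable* if it bounds a simple covering of $B^4$ branched over a ribbon surface.

- $P$ is a simple 4–fold covering of $B^4$ with at most nodes [21]. Adding trivial branching disks raises the degree to $d$.
- Every connected simple covering of $S^3$ of degree $d\ge4$ can be made ribbon fillable by isotopy and the two Montesinos moves [5, Theorem 3 and its proof]. The trace of a move is a covering of $S^3\times[0,1]$ by a product, with one cusp or one node [20].
- Any two orientation preserving ribbon fillable simple coverings $\partial P\to S^3$ of degree $d\geq4$ are the ends of a simple covering $\partial P\times[0,1]\to S^3\times[0,1]$ with at most nodes [21].

The last two results allow us to modify the first covering in a collar so that its boundary restriction is $q$.

### The first collar

Choose a 3–ball $B\subset\partial Y$ and number the sheets over it. Since $m=1$, there are disjoint arcs $\gamma_1,\dots,\gamma_{d-1}$ in $X$ such that $\gamma_i$ joins sheet $i$ to sheet $i+1$ and $f\gamma_i$ is homotopic into $B$ with fixed ends.

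Let $X^+$ be a regular neighborhood of $\partial X\cup\gamma_1\cup\dots\cup\gamma_{d-1}$. It is a simple covering of a collar $Y^+$ of $\partial Y$, branched over trivial disks labelled $(1\,2),\dots,(d-1\;d)$ whose boundaries lie in the inner copy of $B$. The orientation types of the 1–handles agree with this description because $f$ is oriented.

By the choice of the arcs, $f$ can be deformed rel $\partial X$ to equal this covering on $X^+$. Pushing along the collar, we can also make it send $\mathrm{Cl}(X-X^+)$ into $\mathrm{Cl}(Y-Y^+)$. Rename these two manifolds $X$ and $Y$. We are left with the following situation.

$(\dagger)$ *$X$ and $Y$ are connected, $f$ is oriented, and $\partial X\to\partial Y$ is a positive simple $d$–fold covering under which some 3–ball $B\subset\partial Y$ has connected preimage.*

### Removing a handle

Build $Y$ from a collar of its boundary with handles of indices 1, 2, 3 and a single 4–handle. We remove the handles of index at most 3 in order, preserving $(\dagger)$ each time. All homotopies are relative to the current boundary.

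Let $H=Q\times D$ be the next handle, with $Q=B^k$ and $D=B^{4-k}$. We may assume that $H$ is thin and misses $B$, and that $\partial Q$ is transverse to the branching link. By transversality, we arrange that
$$f^{-1}(H)=P\times D,\qquad f|_{P\times D}=g\times\mathrm{id},$$
where $P$ is a compact oriented $k$–manifold and $g\colon P\to Q$ restricts to an orientation preserving simple covering of $\partial Q$.

Put $X'=\mathrm{Cl}(X-P\times D)$ and $Y'=\mathrm{Cl}(Y-H)$. Then $Y'$ is connected. Let $X'_0$ be the component of $X'$ containing the preimage of $B$.

The map $X'_0\to Y'$ is surjective on fundamental groups. Otherwise it would lift to a connected covering of $Y'$ with more than one sheet. The lift would have degree $d$ over one copy of $B$ and degree 0 over the others, which is impossible.

Suppose that $P_1,P_2$ are distinct components of $P$, and that $P_1\times\{v\}$ and $P_2\times\{v\}$ lie in $X_0'$ for some $v\in\partial D$. We claim that a homotopy of $f$ replaces them by their connected sum.

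By the surjectivity just proved, $P_1\times\{v\}$ and $P_2\times\{v\}$ are joined by an arc in $X_0'$ whose image is homotopic in $Y'$, with fixed ends, into $Q\times\{v\}$. Deform $f$ on $X'$ to realize this homotopy, and prolong the arc radially to $P$. Near the arc, write the coordinate of $f$ normal to $Q$ as $(\varphi,\psi)$, where $\varphi$ is the component along $v$ and $\psi$ has values in $\mathbb R^{3-k}$. On the arc we have $\psi=0$, and $\varphi>0$ except at the ends, where $(\varphi,\psi)$ is a submersion.

Since $k\ge1$, the space of linear surjections $\mathbb R^3\to\mathbb R^{3-k}$ is connected. So we can modify $\psi$ where $\varphi>0$ to make it a submersion along the whole arc, without changing $f^{-1}(Q)$. Now lower $\varphi$ in a thin neighborhood of the arc until it is negative on the arc. In the $(k+1)$–manifold $\{\psi=0\}$ this adds a 1–handle to the region $\{\varphi\le0\}$, which proves the claim. After each such operation we shrink $H$ and restore the product form.

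If $k=1$, then $X'$ is connected, so all closed components of $P$ can be absorbed into arcs. By positivity, each remaining arc joins points lying over different ends of $Q$. Hence $g$ is homotopic rel boundary to a trivial covering.

If $k=2$, then $X'$ is again connected, so we can make $P$ connected.

If $k=3$, then $Y$ is a 1–handlebody and $\mathrm{Cl}(\partial Y-H)$ is connected. This set contains $B$, so its preimage in $\partial X$ is connected and lies in $X_0'$. Thus every component of $P$ with non-empty boundary is adjacent to $X_0'$ on both sides. Apply the claim as long as possible. At the end only one component $P_0$ has boundary, and no other component is adjacent to $X'_0$. Then $X_0'\cup(P_0\times D)$ is open and closed in $X$. Therefore $P=P_0$ and $X'=X'_0$.

For $k=2,3$, we use $(*)$ and the contractibility of $Q$ to deform $g$ rel boundary into a simple covering. In all three cases $f$ is now a simple covering over $H$, and $X'\to Y'$ satisfies $(\dagger)$.

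When only the 4–handle is left, $X$ is orientable and $(\dagger)$ implies that $\partial X$ is connected. A last application of $(*)$ finishes the construction.

## 3 Elimination of cusps and nodes

Let $p\colon X\to Y$ be a simple $d$–fold covering of index $m$ between compact connected 4–manifolds, trivial over $\partial Y$, with branching set $F$.

The monodromies of loops that are null-homotopic in $Y$ form a group generated by transpositions. It is therefore the product of the symmetric groups of its orbits, which we call *blocks*. The blocks correspond to the sheets of the largest ordinary covering of $Y$ through which $p$ factors. Hence each block has $d/m$ elements.

Consider two singular points of $F$, with small conical neighborhoods $U$ and $U'$. We call them *opposite* if there are a homeomorphism $h\colon U\to U'$, a lift $\tilde h\colon p^{-1}(U)\to p^{-1}(U')$ which is also a homeomorphism, and an arc $\alpha$ outside $F\cup\mathrm{Int}(U\cup U')$ from a point $u\in\partial U$ to $h(u)$, such that:

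- $h$ reverses the orientation transported along $\alpha$;
- $\tilde h$ agrees on $p^{-1}(u)$ with the transport of sheets along $\alpha$.

The next lemma is the construction of Iori and Piergallini [18], adapted to an arbitrary base and to several blocks.

**Lemma 3.1.** *Two opposite cusps can be removed by a homotopy rel $\partial X$ if $d\ge4m$, and two opposite nodes if $d\ge5m$. No new singular points are created.*

*Proof.* Attach the 1–handle $U\times[0,1]$ to the top of $Y\times[0,1]$ by the identity and $h$. Attach $p^{-1}(U)\times[0,1]$ to the top of $X\times[0,1]$ by the identity and $\tilde h$. This adds one 1–handle for each component of $p^{-1}(U)$. The covering $p\times\mathrm{id}$ extends over these handles, and the two singular points disappear from the top boundary.

Choose a permutation $\tau$ preserving each block, as follows.

| Singular point | Extra sheets | $\tau$ |
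|---|---|---|
| cusp on $\{1,2,3\}$ | 4 in the same block | $(2\,3\,4)$ |
| node on $\{1,2\},\{3,4\}$, in one block | 5 in that block | $(2\,4\,5)$ |
| node on $\{1,2\},\{3,4\}$, in two blocks | 5 and 6 in the respective blocks | $(2\,5)(4\,6)$ |

Closing $\alpha$ through the 1–handle gives an orientation preserving loop with trivial monodromy. Compose it with a loop that misses the handle, is null-homotopic in $Y$, and has monodromy $\tau$. We obtain an embedded loop $\lambda$ with trivial normal bundle, which misses the branching set and crosses the 1–handle once.

Attach a 2–handle $B^2\times B^3$ along $\lambda$, and cover it by $c\times\mathrm{id}$. Here $c$ is a simple covering of $B^2$ with boundary monodromy $\tau$, whose total space consists of one disk for each cycle of $\tau$. On the top boundary this only adds non-singular spheres to the branching set.

The two handles of the base cancel. Upstairs there is one 2–handle for each cycle of $\tau$, fixed points included. It crosses a given 1–handle once for each sheet that they have in common.

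Each non-trivial cycle contains exactly one extra sheet. Its 2–handle cancels the 1–handle of that sheet, which no other 2–handle crosses. The remaining 2–handles correspond to the fixed points of $\tau$, and they cancel the remaining 1–handles one by one.

Both cobordisms are therefore products, relative to their bottoms and sides. The covering between them gives the required homotopy. $\square$

If $Y$ is oriented, we give each cusp the sign of the handedness of its trefoil. The next lemma is a form of the observation in [20] that the inverse of the first Montesinos move is a composition of two such moves.

**Lemma 3.2.** *Near any cusp, a homotopy of $p$ creates three new cusps, all of the same prescribed local sign.*

*Proof.* We first construct a simple 3–fold covering $S^4\to S^4$ whose singular points are three cusps of equal sign.

View $S^2$, with four marked points, as $T^2/\pm1$. Its orbifold group $\mathbb Z^2\rtimes\mathbb Z/2$ maps onto $\mathbb Z/3\rtimes\mathbb Z/2=\Sigma_3$ by reduction of the second coordinate. This defines a simple 3–fold covering $S^2\to S^2$. The covering extends over the three rational tangles determined by
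$$r_1=(1,0),\qquad r_2=(1,3),\qquad r_3=(-2,-3),$$
since these vectors lie in the kernel. Each extension has a 3–ball as total space, because it is branched over two trivial arcs with different labels.

We have $\det(r_1,r_2)=3$, and the matrix $\left(\begin{smallmatrix}1&-1\\3&-2\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ permutes the $r_i$ cyclically. So the three unions of cyclically consecutive tangles are trefoils of the same handedness. Put the tangles in three pages of the trivial open book of $S^4$ with binding $S^2$, and cone in each of the three sectors. The covering space consists of three 4–balls glued in the same pattern along 3–balls, so it is $S^4$.

Near any cusp there is a ball meeting the branching set in two trivial disks labelled $(1\,2)$ and $(2\,3)$. Over this ball, these three sheets form the product of a covering $B^2\to B^2$ with $\mathrm{id}_{B^2}$. In particular, this covering has an orientation reversing symmetry.

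Remove such a ball from our model and glue what is left in place of such a ball in $Y$, with either orientation. This changes $p$ only on a ball mapped into a ball, and so preserves its homotopy class. $\square$

To pair off the singular points, we count them as fixed points of a periodic map, in the manner of Conner and Floyd [7].

**Lemma 3.3.**

(a) *If $Y$ is oriented, the signed number of cusps is divisible by 3.*

(b) *Suppose there are no cusps, and let $\mathcal O$ be an orbit of the monodromy group on the 4–element sets of sheets. Then the number of nodes whose four sheets form a member of $\mathcal O$ is even.*

*Proof.* A finite set $\Omega$ with an action of the monodromy group determines a covering of $Y-F$. Let $Z\to Y$ be its Fox completion [12].

Near a point with local monodromy group $G$, the base is $\mathbb C^2/G$, where the transpositions of $G$ act as complex reflections. Over this neighborhood, $Z$ has one component $\mathbb C^2/G_\omega$ for each orbit $G\omega\subset\Omega$. So $Z$ is a manifold if all the stabilizers $G_\omega$ are generated by transpositions. An equivariant permutation $t$ of $\Omega$ acts on $Z$, and its fixed points correspond to the local orbits that it preserves.

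For (a), let $\Omega$ consist of the ordered triples of distinct sheets, and let $t$ rotate each triple. The stabilizers are generated by transpositions. An orbit is preserved only if an element of $G$ rotates a triple, so $t$ has exactly one fixed point over each cusp and no others. It acts there linearly, with eigenvalues $e^{\pm2\pi i/3}$.

Remove invariant balls around the fixed points and divide by $t$. We get a compact oriented 4–manifold with a map to $B(\mathbb Z/3)$, which is null-homotopic on the boundary components lying over $\partial Y$. Every other boundary component is a lens space. It represents a fixed generator of $H_3(B(\mathbb Z/3))=\mathbb Z/3$ or its negative, according to the sign of the cusp. These classes sum to zero, proving (a).

For (b), take
$$\Omega=\{(S,T): S\in\mathcal O,\ T\subset S,\ |T|=2\},\qquad t(S,T)=(S,S-T).$$
A set invariant under $(1\,2)(3\,4)$ is invariant under both factors, so $Z$ is a manifold.

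A permutation exchanging $T$ and $S-T$ moves every element of $S$. Thus fixed points occur only over nodes whose four sheets form a set $S\in\mathcal O$. Over such a node there is exactly one, given by the four sets $T$ that meet both pairs of sheets. Near it, $t$ acts as $-\mathrm{id}$.

Remove balls and divide by $t$ as before. Each of these nodes contributes a boundary component $\mathbb{RP}^3$ representing the non-zero element of $H_3(B(\mathbb Z/2);\mathbb Z/2)$. Hence their number is even. $\square$

*Proof of Proposition 2.1.* Lift $f$ to a map $f'\colon X\to Y'$ of index 1, where $Y'\to Y$ is an ordinary $m$–fold covering. On the boundary, $f'$ is a positive trivial covering of degree $d/m\ge4$. By Section 2, we may assume that $f'$ is a simple covering. It has a single block, so every permutation of its sheets is the monodromy of a loop null-homotopic in $Y'$.

If $Y'$ is oriented, it follows that any two cusps of different signs are opposite. By Lemmas 3.3(a) and 3.2, we can make the signed number of cusps zero.

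If $Y'$ is non-orientable, any two cusps are opposite: first choose $\alpha$ to satisfy the condition on orientations, then correct the transport of sheets by a null-homotopic loop. By Lemma 3.2, we can make the number of cusps even. In both cases, Lemma 3.1 removes all cusps.

After a small isotopy of $Y'$, the branching surface projects to $Y$ with only transverse double points. The composition $p\colon X\to Y$ is then a simple covering without cusps. This proves the first assertion.

Now let $d\ge5m$, and suppose that $p$ has a node. By Lemma 3.3(b) there is a second node, and an arc $\alpha$ transporting the four sheets of the first to those of the second. If these sheets meet two blocks, then $\alpha$ respects their division into pairs. If they lie in one block, we can arrange this by changing $\alpha$.

Every bijection of sheets that respects the pairs is induced by an equivalence of the local models. Composing with $(z,w)\mapsto(\bar z,w)$ if necessary, we may assume that this equivalence reverses orientation. So the two nodes are opposite, and Lemma 3.1 removes them. We conclude by induction on the number of nodes. $\square$

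## 4 Elimination of the PL hypothesis

We use the following results of Freedman and Quinn [13], [14, Chapters 8–10].

1. The invariant $\mathrm{ks}$ of compact 4–manifolds vanishes on PL manifolds. It is additive under gluing along closed 3–manifolds, and is multiplied by $d$ in an ordinary $d$–fold covering.
2. A connected non-compact 4–manifold is smoothable. If $X$ is compact and connected with $\mathrm{ks}(X)=0$, then $X\,\#\,k(S^2\times S^2)$ is smoothable for some $k$, with any prescribed smoothing of the boundary.
3. A compact contractible 4–manifold with boundary $S^3$ is a ball. Two orientation preserving locally flat embeddings $B^4\to\mathbb R^4$ differ by a compactly supported homeomorphism (a form of the annulus theorem).
4. A locally flat surface with transverse double points has a neighborhood which is a plumbing of disk bundles.

The necessity in Theorem B follows at once. Let $p\colon M\to N$ be a simple $d$–fold covering without cusps, and let $V$ be a plumbing neighborhood of its branching set. Both $V$ and $p^{-1}(V)$ are PL manifolds, and $p$ is an ordinary covering over $\mathrm{Cl}(N-V)$. So (1) gives $\mathrm{ks}(M)=d\,\mathrm{ks}(N)$.

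For sufficiency we need a lemma. It says that when $\mathrm{ks}$ vanishes, the complement of a ball can be smoothed with an end that also occurs in a smoothing of the complement of a ball in $\mathbb R^4$, standard at infinity. The proof embeds the same Casson handles in two manifolds, as in the classical construction of an exotic $\mathbb R^4$ (see [15]).

**Lemma 4.1.** *Let $X$ be a compact connected 4–manifold with $\mathrm{ks}(X)=0$ and a given smoothing of $\partial X$. Let $E\subset\mathrm{Int}\,X$ be an open set identified with $\mathbb R^4$. Then there are concentric locally flat balls $C\subset\mathrm{Int}\,C^+$ in $E$, and smoothings $\mathcal A$ of $X-C$ and $\mathcal B$ of $E-C$, such that:*

- *$\mathcal A$ extends the smoothing of $\partial X$;*
- *$\mathcal B$ is standard outside a compact subset of $E$;*
- *$\mathcal A=\mathcal B$ on $\mathrm{Int}\,C^+-C$.*

*Proof.* By (2), smooth $X\,\#\,k(S^2\times S^2)$ for some $k\geq1$, taking the sum inside $E$. Let $U=E\,\#\,k(S^2\times S^2)$ have the induced smoothing. Let $U_0$ be the same topological manifold with its standard smoothing.

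Take a small smooth ball in $U$, with $k$ split Hopf links in its boundary. Their components bound immersed disks in the complement of the ball which represent a hyperbolic basis of $H_2(U)$. This complement is simply connected. With suitable orientations, the disks have pairwise intersection number zero, and they have algebraically dual classes of even square.

Under these hypotheses, Casson's theorem replaces the disks by disjoint smoothly embedded Casson handles in the same classes ([6], [13, Theorem 3.1]). Their framings are zero, since the classes have square zero. Let $V\subset U$ be the interior of the union of the ball and these handles.

Each Casson handle embeds smoothly in the standard 2–handle, respecting the attaching region [6]. So there is a smooth embedding $j\colon V\to U_0$. We may assume that $j$ preserves orientation, because $U_0$ has an orientation reversing diffeomorphism.

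Each Casson handle is also homeomorphic to an open 2–handle, respecting the attaching region [13, Theorem 1.1]. So $V$ is homeomorphic to $\#k(S^2\times S^2)$ minus a point. Let $W\subset V$ be the complement of an open coordinate ball around that point. Let $A\cong S^3\times[0,1]$ be a concentric shell in that ball, adjacent to $W$.

Form
$$E'=(U-\mathrm{Int}\,W)\cup B^4,\qquad E''=(U_0-\mathrm{Int}\,j(W))\cup B^4 .$$
Identifying $A$ with $j(A)$, we regard $B^4\cup A$ as a locally flat ball in both. By van Kampen and Mayer–Vietoris, $E'$ and $E''$ are simply connected with $H_2=0$. Each agrees with $E$ outside a large round sphere, and the part inside that sphere is contractible.

By (3) and the Alexander trick, there are homeomorphisms $\phi'\colon E'\to E$ and $\phi''\colon E''\to E$ equal to the identity outside a compact set. By the second part of (3), we may assume that they agree on $B^4\cup A$.

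Put $C=\phi'(B^4)$ and $C^+=\phi'(B^4\cup A)$. Define $\mathcal A$ by transporting the smoothing of $(X\,\#\,k(S^2\times S^2))-W$ with $\phi'$, extended by the identity. Define $\mathcal B$ by transporting the smoothing of $U_0-j(W)$ with $\phi''$. They agree on $\mathrm{Int}\,C^+-C$ because $j$ is a smooth embedding. $\square$

*Proof of sufficiency in Theorem B.* By Hopf's theorem that geometric and absolute degree coincide (see [11]), we may assume that $f$ is a trivial $d$–fold covering over a locally flat ball $D\subset N$. All its sheets are positive, since the degree is $d$.

Smooth the complement in $N$ of an interior point of $D$. In this complement choose a compact connected smooth 4–dimensional submanifold $Y_1$ whose interior contains $N-\mathrm{Int}\,D$. Then $K=\mathrm{Cl}(N-Y_1)$ lies in $\mathrm{Int}\,D$, and $\mathrm{ks}(K)=\mathrm{ks}(N)$.

Choose a smooth ball $\Delta\subset\mathrm{Int}(Y_1\cap D)$, with lifts $\Delta_1,\dots,\Delta_d$, and put
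$$X_1=f^{-1}(Y_1)-\mathrm{Int}(\Delta_2\cup\dots\cup\Delta_d).$$
Since $Y_1\cap D$ is connected, so is $X_1$. The rest of $M$ consists of balls and $d$ copies of $K$. Hence
$$\mathrm{ks}(X_1)=\mathrm{ks}(M)-d\,\mathrm{ks}(N)=0 .$$

Smooth $\partial X_1$ by means of $f$. Identify $E=\mathrm{Int}\,\Delta_1$ with $\mathbb R^4$ by $f$ and a diffeomorphism $\mathrm{Int}\,\Delta\cong\mathbb R^4$. Apply Lemma 4.1, and use $f$ to copy $C$ and $\mathcal B$ into $\Delta$ and into $\Delta_2,\dots,\Delta_d$.

Now smooth $Y_1-f(C)$ by keeping the old structure outside $\Delta$ and using $\mathcal B$ inside. Smooth its preimage by using $\mathcal A$ on $X_1-C$ and $\mathcal B$ in the other $\Delta_i$. For these structures, $f$ is a smooth trivial covering over $\partial Y_1$ and over $f(\mathrm{Int}\,C^+-C)$. On the first sheet, the latter assertion is the last property in Lemma 4.1.

Choose a compact connected smooth submanifold $Y\subset Y_1-f(C)$ which is a neighborhood of $Y_1-f(\mathrm{Int}\,C^+)$ in $Y_1$. Its boundary consists of $\partial Y_1$ and a closed 3–manifold in $f(\mathrm{Int}\,C^+-C)$. Therefore $X=f^{-1}(Y)$ is a compact smooth manifold, and $\partial X\to\partial Y$ is a positive smooth trivial covering. Triangulate $X$ and $Y$ so that this covering is PL.

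It remains to check the index of $X\to Y$. Let $N'\to N$ be the $m$–fold covering corresponding to $f_*\pi_1(M)$, and let $Y'\subset N'$ be the preimage of $Y$. The manifolds $X$ and $Y'$ are obtained from $M$ and $N'$ by replacing each ball over $D$ with a copy of the connected manifold $Y\cap D$. In particular, both are connected. Each copy in $Y'$ is the homeomorphic image of a copy in $X$. Since $M\to N'$ is surjective on fundamental groups, van Kampen's theorem shows that $X\to Y'$ is too. So $X\to Y$ has index $m$.

Apply Proposition 2.1 to $X\to Y$, and leave $f$ unchanged on $M-X$, where it is a trivial covering. The result is a simple covering homotopic to $f$. Its branching set lies in $\mathrm{Int}\,Y$, has no cusps, and has no nodes if $d\geq 5m$. $\square$

## 5 Final remarks

If $M$ and $N$ are PL, we can take $D$ and the covering over it to be PL, and apply Proposition 2.1 directly to $Y=N-\mathrm{Int}\,D$. The covering is then PL. Thus the theorem of [18] is the PL case of Theorem A, although our proof relies on that paper.

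Theorem A applies to manifolds with no PL structure. Let $M_8$ be Freedman's $E_8$ manifold. Then $M_8\,\#\,M_8$ has $\mathrm{ks}=0$, and it is not smoothable by Donaldson's theorem [8]. Let $F\subset S^4$ be a branching surface given for it by Theorem A. If $F$ were smooth in some smoothing of $S^4$, the covering space would be smoothable. Hence *$S^4$ contains a closed locally flat surface, possibly disconnected and non-orientable, which is not smooth in any smooth structure on $S^4$.*

When $M$ and $N$ are oriented and $N$ is simply connected, a map $M\to N$ of degree $d>0$ exists if and only if the intersection form of $N$, multiplied by $d$, embeds isometrically in that of $M$ [9]. So for $d\ge5$, Theorem B reduces the existence of a covering to this embedding and the condition on $\mathrm{ks}$. For example, the $E_8$ lattice is a Hermitian module over $\mathbb Z[i]$, and multiplication by $2+i$ and by $2+2i$ yields self-maps of $M_8$ of degrees 5 and 8. The first is homotopic to a simple covering branched over a locally flat surface, and the second is not.

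The bound $4m$ in the nodal statement cannot be lowered, as $T^4\to S^4$ shows [2]. We have not lowered the number five of [18]. What we have determined is the exact class of manifolds to which that representation extends. Outside this class, no number of sheets gives a simple covering of $S^4$ with a locally flat branching surface. Our method does not decide whether giving up local flatness at a single point is enough.

**Question.** *Is every closed connected orientable 4–manifold with $\mathrm{ks}\neq0$ a branched covering of $S^4$ whose branching set is a topologically embedded closed surface, locally flat except at one point?*
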